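\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\de}{\mathrm d}
\newcommand{\Err}{\mathcal O}
\newcommand{\inl}{\mathrm{int}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Sob}{\mathsf H^1}
\newcommand{\Lsq}{\mathsf L_2}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
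\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Resonances on thin branched wave guides]{Convergence of resonances
on thin branched wave guides: a short variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exner and Post proved that the resonances of a quantum graph with free
vertex conditions are limits of resonances of thin branched wave guides.
We give a short, self-contained proof. The exterior complex dilation is
written as a coercive form on the ordinary Sobolev space, and a single use
of coercivity compares the two resolvents. The argument covers magnetic and
electric potentials, infinite graphs and the whole range of dilation
angles. It also gives the original error $\Err(\eps^{1/2})$ for resolvents,
spectral projections and resonant states.
\end{abstract}

\maketitle

\section{Introduction}

A quantum graph is an idealisation of a network of thin tubes, and one
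wants to know which properties of the network survive as the width $\eps$
of the tubes tends to zero. With Neumann boundary conditions the limit
operator has free (Kirchhoff) conditions at the vertices. After the work
of Freidlin and Wentzell~\cite{FW} on diffusions, convergence of
eigenvalues was established in~\cite{KZ,RS} and extended to graph-like
manifolds in~\cite{EP05}. Norm resolvent convergence, for non-compact
graphs as well, is due to Post~\cite{P06}.

Resonances were treated by Exner and Post~\cite{EP07}. They showed that a
resonance or embedded eigenvalue of the graph with multiplicity $m$ is the
limit of $m$ resonances or eigenvalues of the wave guide
\cite[Thms.~2.1 and~6.2]{EP07}, and that the resolvents and resonant states
converge too \cite[Thm.~6.3]{EP07}.\footnote{Statement numbers refer to
the arXiv version of~\cite{EP07}.} Their tool is exterior complex
dilation~\cite{Si}. A dilated function jumps where the dilation begins, so
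both the operator domain and the form domain depend on the dilation
parameter $\theta$. To deal with this they construct the resolvent by a
Krein-type formula, following~\cite{CDKS}, introduce $\theta$-dependent
scales of Hilbert spaces, and develop a convergence theory for
non-selfadjoint operators on such scales. The argument is surveyed
in~\cite{EP08}. Post's monograph~\cite{P12} returns to the theorem within a
general theory of Hilbert scales and boundary triples.

Our aim is to prove these results without that apparatus. The jump comes
only from the Jacobian factor which makes real dilations unitary. Once this
factor is divided out, the dilated problem is given by a form on the fixed
space $\Sob$, and $\theta$ enters only through coefficients $\e^{\theta}$
and $\e^{-\theta}$. Both have positive real part when $|\Im\theta|<\pi/2$.
The Lax--Milgram lemma therefore yields the dilated resolvent, its
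analyticity, and bounds uniform in $\eps$, all at once. We then insert the
solution on the graph into the equation on the wave guide, estimate the
residual, and finish with a Neumann series. No elliptic regularity is
needed, nor any knowledge of the essential spectrum of the wave guide. The
bounded geometry and smoothness assumptions of~\cite{EP07} are not used.

The ingredients are known, and our contribution is to combine them. The
weak form of the dilation is standard in the numerical analysis of
perfectly matched layers, see~\cite{KP} and, for wave
guides,~\cite{HN,BCP}; a form approach to exterior dilation goes back
to~\cite{GY}. The maps between graph and wave guide, and the inequalities
in Lemma~\ref{lem:P}, come from~\cite{KZ,RS,EP05,P06}, and the approximate
gauge is a variant of the one in~\cite{EP07}. The residual estimate follows
the pattern of Strang's lemma for finite elements~\cite{St}. A related
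abstract result for operators given by sectorial forms is in~\cite{MNP}.
Everything we need about thin domains and dilations is proved below.

One point in the statement needs care. If the graph has infinitely many
edges, its internal part can have essential spectrum, which no exterior
dilation moves. We require an embedded eigenvalue to lie outside this set.
The condition is empty for finite graphs. It is tacit in~\cite{EP07}, where
the proof goes through Theorem~B.9 on discrete eigenvalues of the dilated
operator, and without it the assertion is false (Example~\ref{ex:WvN}).

Section~\ref{sec:lasso} shows the idea on an example.
Sections~\ref{sec:graph} and~\ref{sec:guide} fix the two models, and
Section~\ref{sec:dil} constructs the dilated operators. The comparison and
the main results, Theorems~\ref{thm:main} and~\ref{thm:res}, are in
Section~\ref{sec:close}. The appendix checks the familiar fact that the
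limit points are discrete eigenvalues of the dilated graph operator.

\section{A motivating example: the lasso graph}\label{sec:lasso}

Let $X_0$ be a loop of length $\ell$ with a half-line attached at the vertex
$v$, as in \cite[Sec.~2]{EP07}, and suppose there are no fields. In the weak
form of $-w''=zw$, substitute $\e^\theta x$ for the variable $x$ on the
half-line. The result is
\begin{equation}\label{eq:lasso}
 \int_{\text{loop}}(\bar u'w'-z\bar uw)\,\de x
 +\int_0^\infty(\e^{-\theta}\bar u'w'-z\e^{\theta}\bar uw)\,\de x=0
 \qquad\text{for all }u\in\Sob(X_0).
\end{equation}
Here $u$ and $w$ are continuous, and the equation makes sense for complex
$\theta$.

Take $0<\Im\theta<\pi/2$ and $z=k^2$ with $\Im(\e^\theta k)>0$. On the
half-line we have $w=w(v)\exp(\im\e^\theta kx)$, so the second integral
equals $-\im k\bar u(v)w(v)$. Solutions which are odd under the reflection
of the loop vanish on the half-line and give the embedded eigenvalues
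$(2\pi j/\ell)^2$. Even solutions require $\e^{\im k\ell}=3$ and give the
resonances $(2\pi j-\im\ln3)^2/\ell^2$. Theorem~\ref{thm:main} will show
that each of these points attracts exactly one resonance or eigenvalue of a
thin neighbourhood of the lasso.

For $z=-1$ and $u=w$, the real part of the left-hand side
of~\eqref{eq:lasso} is comparable to the squared $\Sob$-norm of $w$. This
remains true on any graph or wave guide, and the proof rests on it.

\section{The graph model}\label{sec:graph}

Let $X_0$ be a connected metric graph, finite or infinite, with vertex set
$V$ and edge set $E$. An edge $e$ is identified with $(0,\ell_e)$. If
$\ell_e=\infty$, it has only one end and is called a \emph{lead}. We write
$E_v$ for the set of edge ends at $v$, so that a loop is counted twice. We
assume:
\begin{itemize}
\item[(H0)] The degrees $|E_v|$ are bounded, $\ell_e\ge\ell_0$ for some
$\ell_0\in(0,1]$, and there are finitely many leads. The magnetic potential
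$a$ and the electric potential $q\ge0$ are bounded real functions which
vanish on the leads.
\end{itemize}
Inner products and forms are antilinear in the first argument. For $f$ in
$\bigoplus_e\Sob(e)$ put $\|f\|_1^2=\|f\|^2+\|f'\|^2$, and let $\Sob(X_0)$
be the subspace of functions continuous at the vertices. The one-dimensional
Sobolev inequality
\begin{equation}\label{eq:sob}
 |f(0)|^2\le C\int_0^{\ell_0/2}\bigl(|f|^2+|f'|^2\bigr)\,\de x
\end{equation}
gives $\sum_v|f(v)|^2\le C\|f\|_1^2$ on $\Sob(X_0)$. The Hamiltonian $H_0$
with free vertex conditions is the self-adjoint operator in $\Lsq(X_0)$
defined by the form
\[
 \hh_0(f,g)=\ip{Df}{Dg}+\ip f{qg},\qquad Df=f'-\im af,
 \qquad f,g\in\Sob(X_0).
\]

\section{The wave guide model}\label{sec:guide}

Let $(F,h)$ be a compact connected Riemannian manifold of dimension
$d-1\ge1$ and volume $1$, with or without boundary. The wave guide
$(X_\eps,g_\eps)$ is glued, according to the graph, from edge neighbourhoods
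$U_{\eps,e}=e\times F$ with coordinates $(x,y)$ and vertex neighbourhoods
$U_{\eps,v}$. The latter are fixed Riemannian manifolds $(U_v,g_v)$ equipped
with the metric $g_\eps$. The wave guide carries a real $1$-form
$\alpha_\eps$ and a potential $q_\eps\ge0$.

Throughout, $\eps$ is small. The constants $C$, and those implied by $\Err$
and by the two-sided estimate $\approx$, are independent of $\eps$, $e$, $v$
and the point considered. The following assumptions are taken from
\cite[Sec.~4]{EP07}.
\begin{itemize}
\item[(H1)] We have $g_\eps=(1+\Err(\eps))^2\de x^2+\eps^2h$ on $U_{\eps,e}$
and $g_\eps\approx\eps^2g_v$ on $U_{\eps,v}$.
\item[(H2)] The volumes of the $(U_v,g_v)$ are bounded above, and their
second Neumann eigenvalues are bounded away from zero. Each $U_v$ contains
disjoint collars $A_{v,e}=(0,\ell_0/2)\times F$, $e\in E_v$, with
coordinates $(s,y)$, on which $g_v\approx\de s^2+h$. The face $s=0$ is glued
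to the corresponding end of $U_{\eps,e}$.
\item[(H3)] On $U_{\eps,v}$, both $|\alpha_\eps|_{g_\eps}$ and $q_\eps$ are
$\Err(1)$. On $U_{\eps,e}$,
\[
 \alpha_\eps=(a_e+\Err(\eps))\,\de x+\eps\,\de_F\eta_{\eps,e},
 \qquad q_\eps=q_e+\Err(\eps),
\]
where $\eta_{\eps,e}$ is real, and $\eta_{\eps,e}$,
$\partial_x\eta_{\eps,e}$ and $|\de_F\eta_{\eps,e}|_h$ are $\Err(1)$.
\item[(H4)] Over a lead, $g_\eps=\de x^2+\eps^2h$, and $\alpha_\eps$,
$q_\eps$ and $\eta_{\eps,e}$ vanish.
\end{itemize}

We divide the Riemannian measure by $\eps^{d-1}$. This changes no operator
on $X_\eps$ and saves normalising factors. The measure is then
$(1+\Err(\eps))\,\de x\,\de F$ on $U_{\eps,e}$, while
$\vol U_{\eps,v}=\Err(\eps)$. In particular,
\begin{equation}\label{eq:vx}
 \sum_{v\in V}|f(v)|^2\vol U_{\eps,v}\le C\eps\|f\|_1^2,
 \qquad f\in\Sob(X_0).
\end{equation}

The space $\Sob(X_\eps)$ has the norm $\|u\|_1^2=\|u\|^2+\|\de u\|^2$. A
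function of finite norm which is $\Sob$ on each piece belongs to it exactly
when its traces match. The Neumann magnetic Hamiltonian $H_\eps$ is defined
by the form
\[
 \hh_\eps(u,w)=\ip{Du}{Dw}+\ip u{q_\eps w},\qquad
 Du=\de u-\im\alpha_\eps u,\qquad u,w\in\Sob(X_\eps).
\]
The potentials are uniformly bounded, so
$\hh_\eps(u,u)+\|u\|^2\approx\|u\|_1^2$ for $\eps\ge0$.

\section{Complex dilation}\label{sec:dil}

In this section $\eps\ge0$. For $\eps=0$ the transversal variable and all
transversal terms are to be omitted.

\subsection{Dilated operators}
Cut each lead at distance $\ell_0$ from its vertex. This divides $X_\eps$
into an internal part and an external part $(0,\infty)\times\Gamma_\eps$,
on which we measure $x$ from the cut $\Gamma_\eps$. Subscripts $\inl$ and
$\ext$ indicate integration over these parts.

For real $\theta$, the unitary dilation $U^\theta$ is the identity on the
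internal part, and $U^\theta u(x,y)=\e^{\theta/2}u(\e^\theta x,y)$ on the
external part. The dilated Hamiltonian $H_\eps^\theta$ is the continuation
of $U^\theta H_\eps U^{-\theta}$ to the strip $|\Im\theta|<\pi/2$ whose
resolvent is holomorphic in $\theta$. There is at most one such
continuation, and we now write it down.

Let $M$ be multiplication by $1$ on the internal part and by
$\e^{\theta/2}$ on the external part. For $u,w\in\Sob(X_\eps)$ put
\begin{equation}\label{eq:form}
\begin{split}
 \bb_{\eps,z}(u,w)={}&\hh_{\eps,\inl}(u,w)
 +\e^{-\theta}\ip{\partial_xu}{\partial_xw}_\ext
 +\e^{\theta}\eps^{-2}\ip{\de_Fu}{\de_Fw}_\ext-z\ip u{M^2w},
\end{split}
\end{equation}
where $\de_F$ is measured with $h$. We abbreviate $\bb_\eps=\bb_{\eps,-1}$.
The domain of $H_\eps^\theta$ consists of the functions $Mw$,
$w\in\Sob(X_\eps)$, for which there is a $g\in\Lsq(X_\eps)$ with
$\bb_{\eps,0}(\cdot,w)=\ip\cdot{Mg}$, and we set $H_\eps^\theta Mw=g$. Thus,
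for every $z$,
\begin{equation}\label{eq:weak}
 (H_\eps^\theta-z)Mw=g\quad\Longleftrightarrow\quad
 \bb_{\eps,z}(u,w)=\ip u{Mg}\ \text{ for all }u\in\Sob(X_\eps).
\end{equation}

\begin{proposition}\label{prp:dil}
Let $|\Im\theta|<\pi/2$.
\begin{enumerate}
\item The form $\bb_\eps$ is bounded and coercive on $\Sob(X_\eps)$,
uniformly in $\eps$. Hence $\bb_\eps(\cdot,G_\eps g)=\ip\cdot g$ defines an
operator $G_\eps$ with $\|G_\eps g\|_1\le C\|g\|$, and
\[
 R_\eps:=(H_\eps^\theta+1)^{-1}=MG_\eps M .
\]
\item $R_\eps$ is holomorphic in $\theta$, and
$(H_\eps^\theta)^*=H_\eps^{\bar\theta}$. For real $\theta$ we have
$H_\eps^\theta=U^\theta H_\eps U^{-\theta}$.
\item The spectrum of $H_\eps^\theta$ lies in the closed sector
$\Sigma=\{|\arg z|\le2|\Im\theta|\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Boundedness is clear, and
\begin{equation}\label{eq:coercive}
 \Re\bb_\eps(u,u)\ge\e^{-|\Re\theta|}\cos(\Im\theta)
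 \bigl(\hh_\eps(u,u)+\|u\|^2\bigr)\ge C^{-1}\|u\|_1^2 .
\end{equation}
Apply the Lax--Milgram lemma and~\eqref{eq:weak}.

(2) As a map from $\Sob(X_\eps)$ to its antidual, $\bb_\eps$ is invertible
and holomorphic in $\theta$. So is its inverse, which restricts to
$G_\eps$. Replacing $\theta$ by $\bar\theta$ turns $\bb_\eps$, $G_\eps$ and
$M$ into their adjoints. For real $\theta$, the map
$u\mapsto\tilde u=M^{-1}U^\theta u$ is a bijection of $\Sob(X_\eps)$. A
change of variables gives $\hh_\eps(u,w)=\bb_{\eps,0}(\tilde u,\tilde w)$
and $\ip ug=\ip{\tilde u}{MU^\theta g}$, which proves the last claim.

(3) By (2) we may assume $\beta=\Im\theta\ge0$. If $z\notin\Sigma$, then
$\gamma=\arg(-z)$ satisfies $|\gamma|<\pi-2\beta$. The coefficients
$1,\e^{-\theta},\e^\theta,-z,-z\e^\theta$ in~\eqref{eq:form} have arguments
$0,-\beta,\beta,\gamma,\gamma+\beta$, which span an interval of length less
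than $\pi$. Hence a unimodular multiple of $\bb_{\eps,z}$ is coercive, and
Lax--Milgram applies again.
\end{proof}

By uniqueness of the continuation, $H_\eps^\theta$ is the operator studied
in~\cite{EP07}. Indeed, \eqref{eq:weak} is the weak form of the description
given there: the operator acts as
$-\e^{-2\theta}\partial_x^2+\eps^{-2}\Delta_F$, with $\Delta_F\ge0$, on the
external part, and the functions $\psi=Mw$ in its domain satisfy
$\psi_\ext=\e^{\theta/2}\psi_\inl$ and
$\psi_\ext'=\e^{3\theta/2}\psi_\inl'$ on $\Gamma_\eps$.

\subsection{Resonances and embedded eigenvalues}
Changing the sign of $\Im\theta$ conjugates the spectrum, so we adopt the
usual convention $\Im\theta>0$.

\begin{definition}
A \emph{resonance} of $H_\eps$ is a non-real eigenvalue of $H_\eps^\theta$
for some $\theta$ with $0<\Im\theta<\pi/2$. Its \emph{multiplicity} is the
dimension of the generalised eigenspace.
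\end{definition}

\begin{lemma}\label{lem:sign}
Let $z$ be an eigenvalue of $H_\eps^\theta$, where $0<\Im\theta<\pi/2$. Then
$\Im z\le0$, and if $z>0$, then $z$ is an eigenvalue of $H_\eps$. For
$\eps=0$ we have in addition $z\notin\e^{-2\theta}(0,\infty)$, and if $z>0$,
the eigenfunctions vanish on the external part.
\end{lemma}

\begin{proof}
Let $Mw$ be an eigenfunction. On the external part, expand functions in an
orthonormal eigenbasis of the Neumann Laplacian of $\Gamma_\eps$, with
eigenvalues $\nu_n\ge0$. (For $\eps=0$ there is one mode per lead, and
$\nu_n=0$.) The coefficients $w_n$ are square integrable and solve
$w_n''=\e^{2\theta}(\nu_n-z)w_n$. So each non-zero one has the form
\begin{equation}\label{eq:mode}
 w_n(x)=w_n(0)\exp(-\e^\theta\mu_nx),\qquad
 \mu_n^2=\nu_n-z,\qquad\Re(\e^\theta\mu_n)>0 .
\end{equation}
Integrating by parts in each of these modes, we obtain
\begin{equation}\label{eq:dtn}
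 0=\bb_{\eps,z}(u,w)=\hh_{\eps,\inl}(u,w)-z\ip uw_\inl
 +\sum_n\mu_n\overline{u_n(0)}\,w_n(0).
\end{equation}
For $u=w$ the imaginary part reads
\begin{equation}\label{eq:flux}
 \Im z\,\|w\|_\inl^2=\sum_n\Im\mu_n\,|w_n(0)|^2 .
\end{equation}

If $\Im z>0$, the root selected by~\eqref{eq:mode} has
$-\pi/2<\arg\mu_n<0$. Then~\eqref{eq:flux} forces $w=0$, which is
impossible.

If $z>0$, the selected root is $-\im\sqrt{z-\nu_n}$ for $\nu_n<z$ and
$\sqrt{\nu_n-z}$ for $\nu_n>z$, and there is none for $\nu_n=z$.
By~\eqref{eq:flux} only modes with $\nu_n>z$ occur. For $\eps=0$ there are
no such modes. In general, replacing $\e^\theta$ by $1$ in~\eqref{eq:mode}
leaves $w$ in $\Sob(X_\eps)$ and does not change the right-hand side
of~\eqref{eq:dtn}. It therefore produces an eigenfunction of $H_\eps$.

Finally, if $\eps=0$ and $z\in\e^{-2\theta}(0,\infty)$, no root
satisfies~\eqref{eq:mode}. As $\Im z\ne0$, \eqref{eq:flux} again gives
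$w=0$.
\end{proof}

\section{Closeness of the two models}\label{sec:close}

Fix $\theta$ with $|\Im\theta|<\pi/2$. Constants may depend on $\theta$.

\subsection{Identification operators}
Define $J\colon\Lsq(X_0)\to\Lsq(X_\eps)$ and
$J'\colon\Lsq(X_\eps)\to\Lsq(X_0)$ by
\[
 Jf=\begin{cases}f_e(x)&\text{on }U_{\eps,e},\\0&\text{on }U_{\eps,v},\end{cases}
 \qquad\qquad (J'u)_e(x)=\int_Fu(x,y)\,\de F(y).
\]
Up to our normalisation of the measure, these are the maps of~\cite{EP07}.
They commute with $M$ and satisfy
\begin{equation}\label{eq:J}
 J'J=1,\qquad\|Jf\|=(1+\Err(\eps))\|f\|,\qquad\|J^*-J'\|=\Err(\eps),
\end{equation}
as well as $\|J'u\|_1\le C\|u\|_1$. Neither map respects continuity at the
vertices, so we correct each of them.

For $u\in\Sob(X_\eps)$ let $c_v$ be the mean of $u$ over $(U_v,g_v)$. For an
edge end $e\in E_v$, let $\chi_{v,e}$ be the function on $e$ which equals
$1$ at that end, decreases linearly to $0$ over a distance $\ell_0$, and
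vanishes beyond. Put
\[
 Pu=J'u+\sum_{v\in V}\sum_{e\in E_v}\bigl(c_v-(J'u)_e(v)\bigr)\chi_{v,e}.
\]
This function takes the value $c_v$ at every edge end at $v$.

\begin{lemma}\label{lem:P}
For $u\in\Sob(X_\eps)$ we have $Pu\in\Sob(X_0)$ and
\[
 \|Pu-J'u\|_1+\|u-JPu\|\le C\eps^{1/2}\|u\|_1 .
\]
\end{lemma}

\begin{proof}
The Poincar\'e inequalities on $F$ and on $U_v$ give, after scaling,
\begin{equation}\label{eq:poincare}
 \|u-JJ'u\|_{U_{\eps,e}}\le C\eps\|\de u\|_{U_{\eps,e}},\qquad
 \|u-c_v\|_{U_{\eps,v}}\le C\eps\|\de u\|_{U_{\eps,v}} .
\end{equation}
On a collar the measure is $\approx\eps\,\de s\,\de F$, and
$|\partial_su|\le C\eps|\de u|$. Apply~\eqref{eq:sob} to
$s\mapsto u(s,y)-c_v$, integrate over $F$, and sum over the disjoint collars
of $U_v$. This gives
\[
 \sum_{e\in E_v}|(J'u)_e(v)-c_v|^2
 \le\frac C\eps\Bigl(\|u-c_v\|^2_{U_{\eps,v}}
 +\eps^2\|\de u\|^2_{U_{\eps,v}}\Bigr)
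 \le C\eps\|\de u\|^2_{U_{\eps,v}} .
\]
Summing over $v$ yields the first estimate, and with it
$\|Pu\|_1\le C\|u\|_1$.

For the second estimate, write $u-JPu$ as $(u-JJ'u)+J(J'u-Pu)$ on the edge
neighbourhoods and as $(u-c_v)+(Pu)(v)$ on $U_{\eps,v}$. Then
use~\eqref{eq:poincare}, the first estimate, and~\eqref{eq:vx}.
\end{proof}

In the other direction we also gauge away the transversal magnetic
potential. Let $\varphi=\eps\eta_{\eps,e}$ on $U_{\eps,e}$, let
$\varphi=\eps(1-2s/\ell_0)\,\eta_{\eps,e}(v,y)$ on $A_{v,e}$, and let
$\varphi=0$ elsewhere. This is a real Lipschitz function with
$\varphi=\Err(\eps)$ and $|\de\varphi|_{g_\eps}=\Err(1)$. Define
$I\colon\Sob(X_0)\to\Sob(X_\eps)$ by
\[
 If=\e^{\im\varphi}f_e(x)\ \text{ on }U_{\eps,e},\qquad
 If=\e^{\im\varphi}f(v)\ \text{ on }U_{\eps,v}.
\]

\begin{lemma}\label{lem:I}
For $f\in\Sob(X_0)$ and $u\in\Sob(X_\eps)$,
\[
 \|If-Jf\|\le C\eps^{1/2}\|f\|_1,\qquad
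 |\bb_\eps(u,If)-\bb_0(Pu,f)|\le C\eps^{1/2}\|u\|_1\|f\|_1 .
\]
\end{lemma}

\begin{proof}
The first estimate follows from $\e^{\im\varphi}=1+\Err(\eps)$
and~\eqref{eq:vx}.

On $U_{\eps,v}$ we have $|If|+|D(If)|\le C|f(v)|$. By~\eqref{eq:vx}, the
vertex neighbourhoods together contribute at most
$C\eps^{1/2}\|u\|_1\|f\|_1$ to $\bb_\eps(u,If)$.

On $U_{\eps,e}$ we have $\alpha_\eps-\de\varphi=(a_e+\Err(\eps))\,\de x$,
so that
\[
 D(If)=\e^{\im\varphi}\bigl(Df+\Err(\eps)f\bigr)\,\de x .
\]
This form is longitudinal and the metric has no mixed terms. Hence only the
longitudinal component $\partial_xu-\im(a_e+\Err(\eps))u$ of $Du$ enters
$\bb_\eps(u,If)$. The metric coefficient of $\de x^2$, the density and
$\e^{\im\varphi}$ are all $1+\Err(\eps)$, and $q_\eps=q_e+\Err(\eps)$.
Up to an error $C\eps\|u\|_1\|f\|_1$, the edge neighbourhoods therefore
contribute
\[
 \sum_{e\in E}\int_e\int_F\Bigl(M^{-2}\,
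 \overline{(\partial_xu-\im a_eu)}\,Df+M^2(q_e+1)\,\bar uf\Bigr)
 \de F\,\de x .
\]
Only $u$ depends on $y$ here. So this expression equals $\bb_0(J'u,f)$,
where $\bb_0$ is extended to $\bigoplus_e\Sob(e)$ by the same formula. By
Lemma~\ref{lem:P}, replacing $J'u$ by $Pu$ costs at most
$C\eps^{1/2}\|u\|_1\|f\|_1$.
\end{proof}

\subsection{Comparison of the resolvents}

\begin{theorem}\label{thm:close}
Under \textup{(H0)--(H4)} we have $\|R_\eps-JR_0J'\|\le C\eps^{1/2}$. The
constant depends only on $\theta$, on $F$ and on the constants in the
hypotheses.
\end{theorem}

\begin{proof}
Given $g\in\Lsq(X_\eps)$, put $f=G_0J^*g$ and $u=If-G_\eps g$. Then
$\|f\|_1\le C\|g\|$ and $\bb_0(Pu,f)=\ip{JPu}g$, so
\[
 \bb_\eps(u,u)=\bb_\eps(u,If)-\ip ug
 =\bigl[\bb_\eps(u,If)-\bb_0(Pu,f)\bigr]+\ip{JPu-u}g .
\]
By Lemmas~\ref{lem:P} and~\ref{lem:I}, the modulus of the right-hand side is
at most $C\eps^{1/2}\|u\|_1\|g\|$. Coercivity~\eqref{eq:coercive} gives
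$\|u\|_1\le C\eps^{1/2}\|g\|$. Since $\|If-Jf\|\le C\eps^{1/2}\|g\|$, we
conclude that $\|G_\eps-JG_0J^*\|\le C\eps^{1/2}$. Replace $J^*$ by $J'$
using~\eqref{eq:J}, and multiply by $M$ on both sides.
\end{proof}

\subsection{Main results}
Let $H_\inl$ be the Hamiltonian of the internal part of $X_0$ with Dirichlet
conditions at the cut, and let $\Lambda$ be its essential spectrum. For a
graph with finitely many edges, $\Lambda$ is empty.

\begin{theorem}\label{thm:main}
Assume \textup{(H0)--(H4)} and $0<\Im\theta<\pi/2$. Let $\lambda(0)$ be
either
\begin{itemize}
\item[(a)] a resonance of $H_0$ of finite multiplicity $m$ which is an
eigenvalue of $H_0^\theta$, or
\item[(b)] an (embedded) eigenvalue of $H_0$ of multiplicity $m$ with
$\lambda(0)\notin\Lambda$.
\end{itemize}
Then there is a disc around $\lambda(0)$ in which, for small $\eps$, the
spectrum of $H_\eps^\theta$ consists of exactly $m$ eigenvalues
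$\lambda_1(\eps),\dots,\lambda_m(\eps)$, counted with algebraic
multiplicity. They all tend to $\lambda(0)$ as $\eps\to0$.

In case \textup{(a)} they are resonances of $H_\eps$, with
$\Im\lambda_j(\eps)<0$. In case \textup{(b)} we have
$\Im\lambda_j(\eps)\le0$, and each $\lambda_j(\eps)$ is a resonance or an
eigenvalue of $H_\eps$.
\end{theorem}

We deduce this from the following statement. A \emph{discrete eigenvalue}
is an isolated point of the spectrum whose Riesz projection has finite rank.

\begin{theorem}\label{thm:res}
Assume \textup{(H0)--(H4)} and $|\Im\theta|<\pi/2$.
\begin{enumerate}
\item Let $K$ be a compact subset of the resolvent set of $H_0^\theta$, for
instance a point outside $\Sigma$. For small $\eps$, $K$ lies in the
resolvent set of $H_\eps^\theta$, and uniformly in $z\in K$,
\begin{align*}
 \|(H_\eps^\theta-z)^{-1}-J(H_0^\theta-z)^{-1}J'\|&=\Err(\eps^{1/2}),\\
 \|(H_\eps^\theta-z)^{-1}J-J(H_0^\theta-z)^{-1}\|&=\Err(\eps^{1/2}).
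\end{align*}
\item Let $\lambda$ be a discrete eigenvalue of $H_0^\theta$, and let $B$ be
an open disc containing $\lambda$ whose closure contains no other spectral
point of $H_0^\theta$. Let $\Pi_\eps$ be the Riesz projection of
$H_\eps^\theta$ for $B$. For small $\eps$, the projections $\Pi_\eps$ and
$\Pi_0$ have the same rank, and
\[
 \|\Pi_\eps-J\Pi_0J'\|+\|\Pi_\eps J-J\Pi_0\|=\Err(\eps^{1/2}).
\]
\item If this rank is one and $\psi_0$ is a normalised eigenfunction for
$\lambda$, then $H_\eps^\theta$ has a normalised eigenfunction
$\psi_\eps\in\ran\Pi_\eps$ with
\[
 \|J\psi_0-\psi_\eps\|+\|J'\psi_\eps-\psi_0\|=\Err(\eps^{1/2}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $\zeta=z+1$. The operator $H_\eps^\theta-z$ is invertible exactly
when $1-\zeta R_\eps$ is, and then its inverse is
$R_\eps(1-\zeta R_\eps)^{-1}$. Let $S=JR_0J'$. Since $J'J=1$, for $z\in K$
we have
\[
 (1-\zeta S)^{-1}=J(1-\zeta R_0)^{-1}J'+1-JJ',
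\]
and this is bounded uniformly in $z$ and $\eps$. By
Theorem~\ref{thm:close} and the Neumann series, $1-\zeta R_\eps$ is
invertible for small $\eps$, and
\[
 R_\eps(1-\zeta R_\eps)^{-1}=S(1-\zeta S)^{-1}+\Err(\eps^{1/2})
 =J(H_0^\theta-z)^{-1}J'+\Err(\eps^{1/2}).
\]
Multiplying by $J$ on the right gives the second estimate.

(2) The estimates follow by integrating (1) over $\partial B$. The operator
$J\Pi_0J'$ is a projection of the same rank as $\Pi_0$. Two projections at
distance less than $1$ have equal rank, because each is injective on the
range of the other.

(3) By (2) and~\eqref{eq:J}, $\Pi_\eps J\psi_0=J\psi_0+\Err(\eps^{1/2})$,
and this vector has norm $1+\Err(\eps^{1/2})$. Normalise it to obtain
$\psi_\eps$, and use $J'J=1$ for the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prp:discrete}, $\lambda(0)$ is a discrete eigenvalue of
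$H_0^\theta$ whose Riesz projection has rank $m$. Let $B$ be any
sufficiently small disc around it. By Theorem~\ref{thm:res}\,(2), $\Pi_\eps$
has rank $m$ for small $\eps$. Hence the spectrum of $H_\eps^\theta$ in $B$
consists of eigenvalues of total algebraic multiplicity $m$. Since $B$ can
be taken arbitrarily small, they converge to $\lambda(0)$.

In case (a), Lemma~\ref{lem:sign} gives $\Im\lambda(0)<0$, so
$\Im\lambda_j(\eps)<0$ for small $\eps$. In case (b) the claims also follow
from Lemma~\ref{lem:sign}, because $\lambda(0)>0$ if there is a lead (see
the appendix), and $H_\eps^\theta=H_\eps$ if there is none.
\end{proof}

\begin{remark}
The proof also gives a rate. If the resolvent of $H_0^\theta$ has a pole of
order $p\le m$ at $\lambda(0)$, then
$\|(1-\zeta S)^{-1}\|\le C|z-\lambda(0)|^{-p}$ near this point. The Neumann
series thus converges as long as $|z-\lambda(0)|\ge C\eps^{1/(2p)}$, and so
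$\lambda_j(\eps)-\lambda(0)=\Err(\eps^{1/(2p)})$.
\end{remark}

\appendix
\section{Discreteness of the limit eigenvalue}

This appendix concerns the graph alone, apart from the final example.

\begin{proposition}\label{prp:discrete}
In both cases of Theorem~\ref{thm:main}, $\lambda=\lambda(0)$ is a discrete
eigenvalue of $H_0^\theta$ whose Riesz projection has rank $m$.
\end{proposition}

\begin{proof}
If there are no leads, then $H_0^\theta=H_0=H_\inl$ and the claim is
immediate. Suppose there is a lead. Then $0$ is not an eigenvalue of $H_0$,
since $\hh_0(f,f)=0$ forces $|f|$ to be constant, hence zero. Together with
Lemma~\ref{lem:sign}, this shows that
$\lambda\notin\Lambda\cup\e^{-2\theta}[0,\infty)$ in both cases.

We first check that the generalised eigenspace of $H_0^\theta$ at $\lambda$
has dimension $m$. In case (a) this is the hypothesis. In case (b), all
eigenfunctions for $\lambda>0$ vanish on the external part. For $H_0^\theta$
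this is Lemma~\ref{lem:sign}, and for $H_0$ it holds because
$-f''=\lambda f$ has no non-zero square integrable solution on a half-line.
For such functions \eqref{eq:weak} does not involve $\theta$, so
\[
 \ker(H_0^\theta-\lambda)=\ker(H_0-\lambda)
 \subset\ker(H_0^{\bar\theta}-\lambda)=\ran(H_0^\theta-\lambda)^\perp .
\]
Hence there are no Jordan chains, and the dimension is $m$.

Next let $W\subset\Sob(X_0)$ consist of the functions vanishing at the cut.
It has finite codimension. Let $G_W$ be the solution operator for $\bb_0$
restricted to $W$. Then $MG_WM$ is the resolvent at $-1$ of the direct sum
of $H_\inl$ and the Dirichlet operators $-\e^{-2\theta}\partial_x^2$ on the
external half-lines. This sum is a normal operator with essential spectrum
$\Lambda\cup\e^{-2\theta}[0,\infty)$. Therefore $1-(\lambda+1)MG_WM$ is
Fredholm of index zero. The range of $G_0-G_W$ lies in the space of those
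$w$ for which $\bb_0(\cdot,w)$ vanishes on $W$. By coercivity this space
meets $W$ only in $0$, so it is finite dimensional. Consequently
$A=1-(\lambda+1)R_0$ is Fredholm of index zero as well.

The generalised kernel of $A$ is the generalised eigenspace considered
above. Thus $\ker A^m=\ker A^{2m}$ has dimension $m$, and
$\ker A^m\cap\ran A^m=\{0\}$. As the index is zero,
$\Lsq(X_0)$ is the direct sum of $\ker A^m$ and the closed subspace
$\ran A^m$. The operator $A$ is nilpotent on the first summand and
invertible on the second. So $(\lambda+1)^{-1}$ is a discrete eigenvalue of
$R_0$ with Riesz projection of rank $m$, which is the claim.
\end{proof}

The condition $\lambda(0)\notin\Lambda$ cannot be dropped from
Theorem~\ref{thm:main}\,(b).

\begin{example}\label{ex:WvN}
Let $X_0=\R$, with vertices at the integers and no leads. We use the
von Neumann--Wigner potential \cite[Sec.~XIII.13]{RS4},
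\[
 Q=1+\frac{\psi''}{\psi},\qquad
 \psi(t)=\frac{\sin t}{1+(2t-\sin2t)^2}.
\]
The function $Q$ is smooth, $Q'$ is bounded, and $Q(t)=\Err(1/|t|)$. Put
$c=\|Q\|_\infty$, $q=c+Q$ and $a=0$. Then $\psi$ is an eigenfunction of
$H_0$ for the simple eigenvalue $c+1$, which lies in $\Lambda=[c,\infty)$.

Let $X_\eps$ be the product $\R\times(F,\eps^2h)$, with vertex
neighbourhoods of length $2\eps$ and $\alpha_\eps=0$. Let $q_\eps=q$ for
$|t|<1/\eps$ and $q_\eps=c$ otherwise. Then (H0)--(H4) hold, and
$H_\eps^\theta=H_\eps$ is self-adjoint. On transversally constant functions
it acts as $-\partial_t^2+q_\eps$. This operator has no eigenvalue above
$c$, because its potential equals $c$ for large $|t|$. On the orthogonal
complement, $H_\eps\ge C^{-1}\eps^{-2}$. So for small $\eps$ there is
neither an eigenvalue nor a resonance near $c+1$.
\end{example}

\end{document}
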